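\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ent}{\mathsf{H}}

\title{Optimal Frequency Estimation on Zipfian Streams\\ with and without Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal weighted error of frequency estimation on Zipfian streams over $n$ elements with $B$ words of memory, for $\log n\le B\le n^{1-\Omega(1)}$. The best previous bounds were $O(\frac{\log B}{B\log n})$ without predictions and $O(\frac1{B\log n})$ with a perfect heavy-hitter oracle (Aamand et al., 2023; Schmierer and Bercea, 2026). For insertion-only streams, we give a one-pass algorithm with error $O(\frac{\log B}{B\log^2 n})$ and no predictions. This gains a factor of $\log n$ and matches or beats the previous learning-augmented bound for every such $B$. With the oracle, the error falls to $O(\frac{\log\log n}{B\log^2n})$. We prove that both bounds are optimal. When deletions are allowed, we prove that the two previous bounds are optimal. The lower bounds hold for arbitrary randomized algorithms, on streams whose frequencies are exactly $\lfloor n/i\rfloor$.
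\end{abstract}

\section{Introduction}

A frequency estimation algorithm reads a stream of updates to the elements of $[n]=\{1,\dots,n\}$, keeps a small summary, and then estimates the frequency $f_i$ of any requested element. The classical solutions include CountMin \cite{CM}, CountSketch \cite{CCF} and the Misra--Gries summary \cite{MG}.

Hsu, Indyk, Katabi and Vakilian \cite{HIKV} equipped such algorithms with a learned oracle for the heavy hitters, and measured its benefit by the weighted error on Zipfian data. Aamand, Chen, Nguyen, Silwal and Vakilian \cite{ACNSV} achieved error $O(\frac{\log B+\mathrm{poly}(\log\log n)}{B\log n})$ without the oracle and $O(\frac1{B\log n})$ with it, using $B\ge\log n$ words. Schmierer and Bercea \cite{SB} recently removed the $\mathrm{poly}(\log\log n)$ term. They also raised the following question and studied it experimentally.
\begin{quote}
\emph{Can a one-pass algorithm without predictions match the error of the best known learning-augmented algorithms?}
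\end{quote}
The lower bounds in this line of work concern particular algorithms. To measure the value of predictions, one needs lower bounds for all algorithms.
\begin{quote}
\emph{What is the smallest error achievable with $B$ words, with and without predictions?}
\end{quote}
We answer both questions. The answers depend on whether the stream contains deletions.
\begin{itemize}
\item For insertion-only streams, the setting of \cite{SB,ACGSW}, we improve the best bound without predictions by a factor of $\log n$. This answers the first question affirmatively. We improve the best bound with predictions by a factor of $\log n/\log\log n$.
\item Both algorithms rest on a worst-case result. On any insertion-only stream, $O(K+\log n\log\log n)$ \emph{bits} suffice to estimate each frequency within $1/K$ times the weak $\ell_1$ norm of $f$, in expectation.
\item We prove matching lower bounds for the weighted error on insertion-only streams.
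\item With deletions, we prove that the bound of \cite{SB} and the learned bound of \cite{ACNSV} cannot be improved. In that model the first question has a negative answer.
\end{itemize}

\subsection{Preliminaries}

\paragraph{Streams and Space}
A stream consists of $n^{O(1)}$ updates $(i,\pm1)$; an integer update is a run of unit updates. It is \emph{insertion-only} if all updates are positive. A \emph{turnstile} stream may contain deletions. A word has $\Theta(\log n)$ bits. Logarithms are in base $2$, $H_n$ is the $n$th harmonic number, and $n$ is sufficiently large.

\paragraph{Zipfian Stream}
For a nonnegative vector $x$, let $x_1^*\ge x_2^*\ge\cdots$ be its sorted entries, padded with zeros. Its weak $\ell_1$ norm is $\|x\|_{1,\infty}=\max_i i\,x_i^*\le\|x\|_1$. A stream is \emph{Zipfian with scale $A\ge n$} if its final frequencies satisfy $f_i^*=\lfloor A/i\rfloor$ for $i\in[n]$. Then $N=\|f\|_1$ lies in $[AH_n/2,AH_n]$. The order of the updates is arbitrary, and our algorithms are not given $A$.

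\paragraph{Estimation Error}
We use the weighted error of \cite{HIKV}, divided by $A$ to agree with the normalization $f_i^*=1/i$ of \cite{ACNSV}:
\[
\Err=\frac1{AN}\sum_{i\in[n]}f_i\,|\hat f_i-f_i|.
\]

\paragraph{Predictions}
As in \cite{ACNSV}, an algorithm with predictions may ask whether an element is among the $B_h=\lceil B/2\rceil$ most frequent ones. The oracle is correct and takes no space.

\subsection{Summary of Main Results and Paper Outline}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c|c}
\toprule
Stream & Predictions? & Previous bound & Optimal error & Theorems\\ \midrule
Insertion-only & No & $O\big(\frac{\log B}{B\log n}\big)$ \cite{SB} & $\Theta\big(\frac{\log B}{B\log^2 n}\big)$ & \ref{thm:main}, \ref{thm:lbins}\\
Insertion-only & Yes & $O\big(\frac1{B\log n}\big)$ \cite{ACNSV,ACGSW} & $\Theta\big(\frac{\log\log n}{B\log^2 n}\big)$ & \ref{thm:learned}, \ref{thm:lbins}\\
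Turnstile & No & $O\big(\frac{\log B}{B\log n}\big)$ \cite{SB} & $\Theta\big(\frac{\log B}{B\log n}\big)$ & \ref{thm:lbturn}\\
Turnstile & Yes & $O\big(\frac1{B\log n}\big)$ \cite{ACNSV} & $\Theta\big(\frac1{B\log n}\big)$ & \ref{thm:lbturn}\\
\bottomrule
\end{tabular}
\caption{Expected weighted error with $O(B)$ words, for $\log n\le B\le n^{1-\gamma}$ and any fixed $\gamma>0$. The bound of \cite{SB} concerns a linear sketch, so it also applies to turnstile streams.}
\label{tab}
\end{table}

\paragraph{Summary of Theoretical Results}
Table~\ref{tab} lists the four optimal bounds. With deletions, predictions reduce the error by a factor of $\Theta(\log B)$. Without deletions the factor is $\Theta(\log B/\log\log n)$, which is a constant when $B=\mathrm{poly}(\log n)$. Our algorithms are nonlinear and pack many short counters into each word. We have not optimized their constants, which are large, or their update time.

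\paragraph{Outline of the Paper}
Sections~\ref{sec:alg} and~\ref{sec:learned} present the algorithms, and Section~\ref{sec:lb} presents the lower bounds. Each section explains the ideas behind its results. Complete proofs are in the appendix.

\subsection{Related Works}

\paragraph{Frequency Estimation}
Bhattacharyya, Dey and Woodruff \cite{BDW} save bits by running Misra--Gries on hashed identifiers of sampled updates, and we use this idea. Their error scales with $\|f\|_1$, which on Zipfian data exceeds $\|f\|_{1,\infty}$ by a factor of $\Theta(\log n)$. Holding a sampled element to see whether it recurs is an idea from sample-and-hold \cite{EV} and sticky sampling \cite{MM}. Our final step, which returns zero when a median of coarse estimates is small, is taken from \cite{ACNSV}. The new ingredient is a cascade that alternates Misra--Gries summaries with a filter for their decrements.

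\paragraph{Lower Bounds}
Cormode and Muthukrishnan \cite{CM2} give space lower bounds for point queries on skewed data, under a different error guarantee. General tools for turnstile lower bounds include reductions to linear sketches \cite{LNW,HLY} and the coin problem \cite{BGW}. Like \cite{HLY,BGW}, we split the stream into many independent random pieces. Using a metric on distributions to combine information bounds goes back to \cite{BJKS}. Lemma~\ref{lem:stam} adapts Blachman's proof of Stam's inequality for Fisher information \cite{Bla}.

\section{Optimal Algorithm without Predictions}\label{sec:alg}

The building block is a \emph{stage}, which reads one insertion-only stream and writes another. Algorithm~\ref{alg:cascade} chains several stages, and Algorithm~\ref{alg:final} is the final estimator. All random choices are independent.

\begin{algorithm}[ht]
\caption{$\textsc{Stage}(K,L)$}\label{alg:stage}
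\begin{algorithmic}[1]
\State Set $k=\lceil K/L\rceil$, $r=L^3$, $\lambda=KL^{16}$ and $W=KL^{22}$.
\State \textbf{Hash.} Replace each arriving element $i$ by its \emph{label} $h(i)\in[W]$, where $h$ is a universal hash function (collision probability at most $1/W$).
\State \textbf{Sample.} Divide the input into phases $p=0,1,\dots$, where phase $p$ consists of $\lambda$ blocks of $2^p$ updates. When a block ends, the label of a uniformly random update in it becomes a \emph{token} of weight $2^p$.
\State \textbf{Count.} Keep a table of labels with positive counts. A token adds $1$ to the count of its label. Whenever the table has $k$ labels, decrement all of them and remove the zeros; these $k$ labels form a \emph{batch}. When the first update of a new phase arrives, halve all counts, rounding down.
\State \textbf{Filter.} Divide the batches of each phase $p$ into consecutive \emph{groups} of $r$. In each group, store one uniformly random batch and mark those of its labels that occur in a later batch of the group. When the group is complete, output $r2^p$ copies of each marked label. Incomplete groups output nothing.
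\State At the end, let $c_b$ be the count of label $b$ times the current token weight.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\textsc{Cascade}(K)$}\label{alg:cascade}
\begin{algorithmic}[1]
\State Let $L_j=2^{2^j}$, let $j_0$ be a large constant, and let $J\ge j_0$ be minimal with $L_J\ge K$.
\State Run $\textsc{Stage}(K,L_j)$ for $j=J,\dots,j_0$, with hash function $h_j$ and final values $c^{(j)}$. The output of stage $j$ is the input of stage $j-1$. Discard the output of stage $j_0$.
\State \textbf{Update:} feed $\lambda_J=KL_J^{16}$ copies of the arriving element to stage $J$.
\State \textbf{Query $i$:} put $i_J=i$ and $i_{j-1}=h_j(i_j)$. Return $\lambda_J^{-1}\sum_{j=j_0}^Jc^{(j)}_{i_{j-1}}$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Frequency estimation without predictions}\label{alg:final}
\begin{algorithmic}[1]
\State Let $K=\lceil B\log n\rceil$ and let $T$ be the least odd integer with $T\ge\max(5,\log H_n)$.
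\State \textbf{Update:} maintain $N$, one $\textsc{Cascade}(K)$, and $T$ copies of $\textsc{Cascade}(\lceil K/T\rceil)$.
\State \textbf{Query $i$:} put $\tau=64C_1TN/(KH_n)$, with $C_1$ from Theorem~\ref{thm:point}. If the median estimate of the $T$ copies is below $\tau$, return $0$. Otherwise return the estimate of $\textsc{Cascade}(K)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\log n\le B\le n$. Algorithm~\ref{alg:final} uses $O(B)$ words. On every insertion-only Zipfian stream it satisfies
\[
\E[\Err]=O\left(\frac{\log B}{B\log^2n}\right).
\]
\end{theorem}

This follows from a guarantee for the cascade that assumes nothing about the frequencies.

\begin{theorem}\label{thm:point}
Let $K$ be an integer with $1+\ln n\le K\le n^2$. Then $\textsc{Cascade}(K)$ always uses $O(K+\log n\log\log n)$ bits, including its hash functions. For an absolute constant $C_1\ge1$, every insertion-only stream and every $i$, its estimate $\tilde f_i$ satisfies
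\[
\E|\tilde f_i-f_i|\le C_1\|f\|_{1,\infty}/K.
\]
\end{theorem}

\paragraph{Algorithm and Proof Intuition}
We want additive error $A/K$ from $O(K)$ bits, so a typical identifier and counter must fit in $O(1)$ bits. There are two obstacles. Sampling shortens the counters but is too noisy for very frequent elements. Hashing shortens the identifiers but merges them with rare elements, whose total mass can be of order $A\log n$.

A stage removes part of both obstacles. Suppose that its input has mass $AL$. The table absorbs all but $AL^2/K$ of each frequency. The filter drops the last occurrence of a label in each group and forwards the others in expectation. This costs any one element only $O(A/(KL))$, yet it removes nearly all the mass beyond rank $KL^{18}$. What remains lies mostly between ranks $K/L^2$ and $KL^{18}$, where a Zipfian vector has mass $O(A\log L)$. The next stage can therefore use $\sqrt L$ in place of $L$. A stage needs about $(K/L)\log L$ bits, so both the space and the error are summable over the stages.

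\section{Optimal Learning-Augmented Algorithm}\label{sec:learned}

Following \cite{HIKV}, we count the $B_h$ predicted elements exactly and answer queries for them from these counts. All other queries go to Algorithm~\ref{alg:final}, which runs on the entire stream.

\begin{theorem}\label{thm:learned}
Let $\log n\le B\le n$. This algorithm uses $O(B)$ words. On every insertion-only Zipfian stream it satisfies $\E[\Err]=O\big(\frac{\log\log n}{B\log^2n}\big)$.
\end{theorem}

\paragraph{Algorithm and Proof Intuition}
The factor $\log B$ in Theorem~\ref{thm:main} comes from the query weight $\sum_{i\le K}1/i$ of the top $K$ elements. The oracle removes the first $B_h$ terms, leaving $O(\log(K/B_h))=O(\log\log n)$. If the oracle instead names an arbitrary set of $B_h$ elements, the bound of Theorem~\ref{thm:main} still holds.

\section{Matching Lower Bounds}\label{sec:lb}

Fix constants $\gamma>0$ and $C\ge1$, and let $2\le B\le n^{1-\gamma}$. Here an algorithm keeps at most $S=CB\log n$ bits between updates, and has unlimited computation and free access to random bits. The implicit constants depend on $\gamma$ and $C$.

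\begin{theorem}\label{thm:lbins}
For every algorithm without predictions there is an insertion-only Zipfian stream with scale $A=n$ on which $\E[\Err]=\Omega\big(\frac{\log B+\log\log n}{B\log^2n}\big)$. For algorithms with predictions, the same holds with the bound $\Omega\big(\frac{\log\log n}{B\log^2n}\big)$.
\end{theorem}

\begin{theorem}\label{thm:lbturn}
For every algorithm without predictions there is a turnstile Zipfian stream with scale $A=n$ on which $\E[\Err]=\Omega\big(\frac{\log B}{B\log n}\big)$. For algorithms with predictions, the same holds with the bound $\Omega\big(\frac1{B\log n}\big)$. The streams have length $O(n^6)$, and no frequency is ever negative.
\end{theorem}

\paragraph{Proof Intuition}
We pair up ranks with nearby frequencies and swap each pair according to a random bit. The stream starts with random insertions and ends by correcting every count to its final value. Until the correction, the algorithm does not know which pairs will be the heaviest, so it cannot give them extra memory. We show that it misses swaps of size about $n/K$ at each of $\Omega(\log K)$ dyadic scales, with $K=\Theta(S)$ for insertions and $K=\Theta(S/\log n)$ with deletions.

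An exactly Zipfian input has few possible values, so a residue of a count could reveal a swap. To exclude this, we use many lighter pairs whose differences have sizes about $1,4,16,\dots$. Every larger difference is a short integer combination of these, and a triangle inequality shows that it is hidden as well. With deletions we can also use polynomially many rounds of large random insertions. Detecting a shift in their sum forces the algorithm to remember individual rounds at $\Omega(\log n)$ scales of precision, which accounts for the additional logarithm.

\begin{thebibliography}{99}
\small
\bibitem{ACGSW} A. Aamand, J. Y. Chen, S. Gollapudi, S. Silwal, H. Wu. Learning-augmented frequent directions. ICLR 2025.
\bibitem{ACNSV} A. Aamand, J. Y. Chen, H. L. Nguyen, S. Silwal, A. Vakilian. Improved frequency estimation algorithms with and without predictions. NeurIPS 2023. arXiv:2312.07535.
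\bibitem{BJKS} Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. J. Comput. Syst. Sci., 2004.
\bibitem{BDW} A. Bhattacharyya, P. Dey, D. P. Woodruff. An optimal algorithm for $\ell_1$-heavy hitters in insertion streams and related problems. PODS 2016.
\bibitem{Bla} N. Blachman. The convolution inequality for entropy powers. IEEE Trans. Inf. Theory, 1965.
\bibitem{BGW} M. Braverman, S. Garg, D. P. Woodruff. The coin problem with applications to data streams. FOCS 2020.
\bibitem{CCF} M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. ICALP 2002.
\bibitem{CM} G. Cormode, S. Muthukrishnan. An improved data stream summary: the count-min sketch and its applications. J. Algorithms, 2005.
\bibitem{CM2} G. Cormode, S. Muthukrishnan. Summarizing and mining skewed data streams. SDM 2005.
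\bibitem{EV} C. Estan, G. Varghese. New directions in traffic measurement and accounting. ACM Trans. Comput. Syst., 2003.
\bibitem{HLY} K. Hosseini, S. Lovett, G. Yaroslavtsev. Optimality of linear sketching under modular updates. CCC 2019.
\bibitem{HIKV} C.-Y. Hsu, P. Indyk, D. Katabi, A. Vakilian. Learning-based frequency estimation algorithms. ICLR 2019.
\bibitem{LeCam} L. Le Cam. \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.
\bibitem{LNW} Y. Li, H. L. Nguyen, D. P. Woodruff. Turnstile streaming algorithms might as well be linear sketches. STOC 2014.
\bibitem{MM} G. S. Manku, R. Motwani. Approximate frequency counts over data streams. VLDB 2002.
\bibitem{MG} J. Misra, D. Gries. Finding repeated elements. Sci. Comput. Program., 1982.
\bibitem{SB} L. Schmierer, I.-O. Bercea. The heavy hitter oracle: Enhancing frequency estimation in skewed data streams. NeurIPS 2026. arXiv:2611.39793.
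\end{thebibliography}

\appendix

\section{Organization of the Appendix}

Appendices~\ref{app:point} and~\ref{app:weighted} prove the upper bounds. Appendix~\ref{app:hard} sets up the hard distribution, and Appendices~\ref{app:ins} and~\ref{app:turn} prove the lower bounds.

\paragraph{Notation}
We write $[E]$ for the indicator of an event and $t_+=\max(t,0)$. The symbol $\lesssim$ hides an absolute constant.

\section{Proof of Theorem~\ref{thm:point}}\label{app:point}

We measure how much a stage raises the sorted frequencies by
\[
\ex_R(y,x)=\sum_{i\le R}(y_i^*-x_i^*)_+.
\]
This is nondecreasing in $R$ and satisfies $\ex_R(y,x)\le\ex_R(y,u)+\ex_R(u,x)$. If $x$ and $y$ have the same index set and $\sigma>0$, then
\begin{equation}\label{eq:rearr}
\ex_R(y,x)\le R\sigma+\sum_b(y_b-x_b-\sigma)_+.
\end{equation}
Indeed, this is clear when both vectors are sorted. The sum equals $\int\#\{b:x_b+\sigma\le t<y_b\}\,dt$, and sorting both vectors minimizes the integrand for every $t$.

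\begin{lemma}\label{lem:stage}
Run $\textsc{Stage}(K,L)$, with $L\ge2$, on a fixed stream with frequency vector $x$ and length $m$. Let $y$ be the frequency vector of its output and put $\mu=m+\lambda$. Then:
\begin{enumerate}
\item[(a)] $\|y\|_1\le m$ and $\|y\|_\infty\le mL/K$ always;
\item[(b)] $\E|x_i-c_{h(i)}-y_{h(i)}|\lesssim \mu/(KL^2)+x_i/L^6$ for every $i$;
\item[(c)] $\E\,\ex_{KL^9}(y,x)\lesssim\mu/L^2$;
\item[(d)] $\E\|y\|_1\le\sum_{K/L^2<i\le KL^{18}}x_i^*+O(\mu/L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be the final token weight, with $g=1$ if $m=0$. Since $\lambda(g-1)\le m\le\lambda(2g-1)$,
\begin{equation}\label{eq:g}
\lambda g\le\mu\le2\lambda g.
\end{equation}
Let $u_b=\sum_{h(i)=b}x_i$. Let $v_b$ be the total weight of the tokens with label $b$, and put $\bar v_b=\E[v_b\mid h]$. Given $h$, the variable $v_b$ is a sum of independent variables in $[0,g]$, and only the last block can be incomplete. Hence
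\begin{equation}\label{eq:v}
u_b-g\le\bar v_b\le u_b,\qquad \mathrm{Var}(v_b\mid h)\le gu_b.
\end{equation}

\paragraph{Part (a)}
Write $g_G$ for the token weight during a complete group $G$. The batches of $G$ remove weight $krg_G$ from the table, and the total token weight is at most $m$. Thus
\begin{equation}\label{eq:groups}
\sum_Gg_G\le m/(kr).
\end{equation}
The group outputs at most $k$ labels, each $rg_G$ times. So $\|y\|_1\le m$ and $\|y\|_\infty\le m/k\le mL/K$.

\paragraph{Part (b)}
Condition on $h$ and the tokens. This fixes the batches and $c$. Let $\bar y_b$ be the conditional mean of $y_b$. A label that occurs in $s$ batches of a complete group is output with probability $(s-1)_+/r$. Therefore the weight $v_b$ is accounted for by $c_b+\bar y_b$, apart from three losses. Halving loses less than $g$ in total, incomplete groups lose at most $2(r-1)g$ in total, and each complete group $G$ loses at most $g_G$. By \eqref{eq:groups} and the independence of the groups' choices,
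\begin{equation}\label{eq:y}
0\le v_b-c_b-\bar y_b\le2rg+\frac m{kr},\qquad
\mathrm{Var}(y_b\mid h,\text{tokens})\le rg\bar y_b.
\end{equation}
Now take $b=h(i)$ and write
\[
x_i-c_b-y_b=(x_i-u_b)+(u_b-\bar v_b)+(\bar v_b-v_b)+(v_b-c_b-\bar y_b)+(\bar y_b-y_b).
\]
Universality gives $\E[u_b-x_i]\le m/W$, and $\bar y_b\le m/k$. The expected absolute value is therefore at most
\[
\frac mW+g+\sqrt{g\Big(x_i+\frac mW\Big)}+2rg+\frac m{kr}+\sqrt{\frac{rgm}k}.
\]
Substituting the parameters, $g\le\mu/(KL^{16})$ and $\sqrt{gx_i}\le gL^6+x_i/L^6$ proves (b).

\paragraph{Part (c)}
Let $x'_b$ be the largest $x_i$ with $h(i)=b$, or $0$ if there is none. Then $(x')^*\le x^*$ entrywise. If $u_b-x'_b>\sigma$, every $i$ with label $b$ has $u_b-x_i>\sigma$. By Markov's inequality,
\[
\E\sum_b(u_b-x'_b-\sigma)_+\le\sum_ix_i\Pr[u_{h(i)}-x_i>\sigma]\le\frac{m^2}{W\sigma}.
\]
Applying \eqref{eq:rearr} with $R=KL^{18}$ and $\sigma=\mu/(KL^{20})$ gives
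\begin{equation}\label{eq:hash}
\E\,\ex_{KL^{18}}(u,x)\le2\mu/L^2.
\end{equation}
Next, $y_b-u_b\le\zeta_b$, where $\zeta_b=(y_b-\bar y_b)+(v_b-\bar v_b)$. The two summands are uncorrelated given $h$, so \eqref{eq:v} and \eqref{eq:y} give $\E[\zeta_b^2\mid h]\le2rgu_b$. Use $(\zeta-\sigma)_+\le\zeta^2/(4\sigma)$ in \eqref{eq:rearr}, now with $R=KL^9$ and $\sigma=\mu/(KL^{11})$:
\[
\E\,\ex_{KL^9}(y,u)\le\frac\mu{L^2}+\frac{rgm}{2\sigma}\le\frac{2\mu}{L^2}.
\]
Together with \eqref{eq:hash}, this proves (c).

\paragraph{Part (d)}
Fix $h$ and rank the labels by $u_b$. By (a), the labels of rank at most $K/L^2$ contribute at most $m/L$. Since $\E[y_b\mid h]\le u_b$, inequality \eqref{eq:hash} bounds the expected contribution of the ranks in $(K/L^2,KL^{18}]$ by the sum in (d) plus $2\mu/L^2$.

Every remaining label has $u_b\le m/(KL^{18})\le2g/L^2$. The phases with $2^p\le g/L$ have total length at most $2\lambda g/L\le2\mu/L$, and by (a) they output no more than that. Suppose that $b$ is output in a phase with $2^p>g/L$. It then lies in two batches of that phase. So its tokens from phases up to $p$, each of weight at most $2^p$, weigh at least $2^{p+1}$ in total. Hence the following event $E_b$ holds: after any one token with label $b$ is removed, the other tokens with label $b$ weigh more than $g/L$.

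The event $E_b$ is determined by the tokens, so the expected output of $b$ in these later phases is at most $\E[v_b[E_b]\mid h]$. Expand $v_b$ as a sum over blocks. The other blocks are independent of any given one, and by Markov's inequality their tokens with label $b$ weigh more than $g/L$ with probability at most $u_bL/g$. Thus
\[
\E\big[v_b[E_b]\mid h\big]\le u_b\cdot u_bL/g\le2u_b/L.
\]
These terms sum to at most $2m/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Assume that the stream is nonempty. Let $x^{(j)}$ be the frequency vector of the input to stage $j$, and let $x^{(j_0-1)}$ be that of the discarded output. Put $m_j=\|x^{(j)}\|_1$ and $\mu_j=m_j+KL_j^{16}$. We have $x^{(J)}=\lambda_Jf$. Let $F=\|x^{(J)}\|_{1,\infty}$, so that $F\ge\lambda_J\ge KL_j^{16}$ for all $j\le J$. Each stage's randomness is independent of its input, so we may apply Lemma~\ref{lem:stage} conditionally on that input.

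\paragraph{Mass}
We show by downward induction that $\E m_j\le FL_j$, and hence $\E\mu_j\le2FL_j$. To start, $m_J\le FH_n\le FK\le FL_J$. Suppose that the claim holds for all indices at least $j$. For $s>j$ we have $L_s^9\ge L_j^{18}$, so part (c) gives
\[
\E\,\ex_{KL_j^{18}}(x^{(j)},x^{(J)})\lesssim\sum_{s>j}F/L_s\lesssim F.
\]
By part (d),
\[
\E m_{j-1}\le\sum_{K/L_j^2<i\le KL_j^{18}}\frac Fi+O(F)\lesssim F\log L_j.
\]
The constant does not depend on $j_0$. For large enough $j_0$, we get $\E m_{j-1}\le F\sqrt{L_j}=FL_{j-1}$.

\paragraph{Error}
For $j<J$, part (a) gives $\E\|x^{(j)}\|_\infty\le FL_{j+1}^2/K=FL_j^4/K$. The bound $FL_j^4/K$ also holds for $j=J$, since $L_J\ge K$. Telescoping and applying part (b),
\begin{align*}
\E\Big|x_i^{(J)}-\sum_jc^{(j)}_{i_{j-1}}\Big|
&\le\sum_j\E\big|x^{(j)}_{i_j}-c^{(j)}_{i_{j-1}}-x^{(j-1)}_{i_{j-1}}\big|+\E\|x^{(j_0-1)}\|_\infty\\
&\lesssim\sum_j\frac F{KL_j}+\frac{FL_{j_0}^2}K\lesssim\frac FK.
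\end{align*}
Dividing by $\lambda_J$ gives the error bound.

\paragraph{Space}
A table holds at most $k$ labels from $[W]$. Its counts sum to at most $2\lambda$, because each phase adds at most $\lambda$ and is followed by halving. Store the labels in increasing order, and encode each gap and each count $t$ with a prefix code of length $O(\log 2t)$. Since $W/k$ and $\lambda/k$ are $L^{O(1)}$, concavity of the logarithm bounds the total length by $O(k\log L)$. The stored batch and its marks are encoded in the same way, and all lists are updated by sequential rewriting.

Random positions are drawn when a block or group begins. They, the hash function and the position counters take $O(\log n)$ bits, since all parameters are $n^{O(1)}$ and by (a) so are all stream lengths. There are $O(\log\log n)$ stages, and $\sum_j(\log L_j)/L_j=O(1)$. The total is $O(K+\log n\log\log n)$ bits.
\end{proof}

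\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:learned}}\label{app:weighted}

\begin{proof}
Put $B_h=0$ for Theorem~\ref{thm:main}. Since $K/T\ge1+\ln n$, Theorem~\ref{thm:point} applies to all the cascades. They use $O(K+T\log n\log\log n)=O(B\log n)$ bits in total.

We have $\|f\|_{1,\infty}\le A$ and $32C_1AT/K\le\tau\le64C_1AT/K$. By Markov's inequality, each of the $T$ small cascades errs by at least $t$ with probability at most $\tau/(32t)$. For $t\ge\tau/2$, their median does so with probability at most
\begin{equation}\label{eq:median}
2^T\Big(\frac\tau{32t}\Big)^{T/2}=\Big(\frac\tau{8t}\Big)^{T/2}.
\end{equation}
The estimate of the large cascade is independent of the median. Consider an element $i$ that is not counted exactly.

\medskip\noindent\textbf{Case 1:} $f_i\le\tau/2$. By \eqref{eq:median}, the median reaches $\tau$ with probability at most $2^{-T}\le1/H_n$. So $\E|\hat f_i-f_i|\le f_i+C_1A/(KH_n)$.

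\medskip\noindent\textbf{Case 2:} $\tau/2<f_i\le2\tau$. Here $\E|\hat f_i-f_i|\le f_i+C_1A/K$.

\medskip\noindent\textbf{Case 3:} $f_i>2\tau$. By \eqref{eq:median} with $t=f_i/2$, the median is below $\tau$ with probability at most $(\tau/f_i)^2$. So $\E|\hat f_i-f_i|\le\tau^2/f_i+C_1A/K$.

\medskip\noindent\textbf{Summing the cases.} In all three cases,
\[
f_i\,\E|\hat f_i-f_i|\le\min(f_i,2\tau)^2+\frac{C_1A}Kf_i\Big(\frac1{H_n}+[f_i>\tau/2]\Big).
\]
The first terms sum to at most $\int_0^\infty\min(A/s,2\tau)^2ds=4A\tau$. Also $N/H_n\le A$, and an element with $f_i>\tau/2$ has rank at most $K$. Dividing by $AN\ge A^2H_n/2$ gives
\begin{equation}\label{eq:weighted}
\E[\Err]\lesssim\frac1{K\log n}\Big(T+\sum_{B_h<i\le K}\frac1i\Big).
\end{equation}
The bracket is $O(\log B)$ for $B_h=0$, and $O(\log\log n)$ for $B_h=\lceil B/2\rceil$.
\end{proof}

\begin{remark}
The known turnstile upper bounds in Table~\ref{tab} are unaffected by rounding $A/i$ down. A CountSketch row with $K$ columns errs by at least $t$ with probability at most $3A/(Kt)$: use a union bound for the elements of frequency above $t$, and Chebyshev's inequality for the rest. The median of three rows therefore has expected error $O(A/K)$. Using it in place of the cascade, \eqref{eq:weighted} with $K=B$ gives the bound of \cite{SB}. With predictions, returning $0$ for every unpredicted element has error $O(1/(B\log n))$, as observed in \cite{SB}.
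\end{remark}

\section{The Hard Distribution}\label{app:hard}

We construct a random Zipfian stream with scale $n$. It suffices to bound the expected error for each fixed value of the algorithm's random bits, so we assume that the algorithm is deterministic. For the bounds without predictions, we set $B_h=1$ in the construction.

\subsection{Pairs of ranks}

Let $\Lambda\ge4$ be a sufficiently large constant power of two. We will choose an integer $\ell_0\ge0$ such that
\begin{equation}\label{eq:K}
K:=\frac n{\Lambda4^{\ell_0}}\ge32\Lambda B_h,
\qquad\text{and we put}\qquad
a=\Big\lfloor\frac12\log\frac K{8\Lambda B_h}\Big\rfloor\ge1.
\end{equation}
For each \emph{level} $\ell=0,\dots,\ell_0+a$, let $w_\ell=\Lambda2^{\ell_0+\ell}=2^{\ell-\ell_0}n/K$ and $D_\ell=4^{\min(\ell,\ell_0)}$. Then $4D_\ell$ divides $w_\ell$. Moreover, \eqref{eq:K} gives $8w_\ell^2\le nD_\ell$ and $2w_\ell\le n/B_h$.

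\begin{lemma}\label{lem:pairs}
For each level $\ell$ there are $Q_\ell\ge n/(32w_\ell)$ disjoint pairs of ranks such that, in each pair, the two frequencies $\lfloor n/i\rfloor$ lie in $[w_\ell,2w_\ell)$ and their difference lies in $[D_\ell,3D_\ell-2]$.
\end{lemma}

\begin{proof}
Drop the subscripts. For an integer $s$ with $[s,s+D)\subseteq[w,2w)$, the number of ranks with frequency in $[s,s+D)$ is
\[
\Big\lfloor\frac ns\Big\rfloor-\Big\lfloor\frac n{s+D}\Big\rfloor\ge\frac{nD}{4w^2}-1\ge\frac{nD}{8w^2}.
\]
Split $[w,2w)$ into $w/(4D)$ intervals $[s,s+4D)$. In each, match ranks with frequency in $[s,s+D)$ to ranks with frequency in $[s+2D-1,s+3D-1)$.
\end{proof}

Fix these pairs, and let $P$ be their total number. Different levels use different ranks, and none uses the top $B_h$ ranks. Pair $p$ has frequencies $z_p^-<z_p^+$ and difference $d_p=z_p^+-z_p^-$. We call the pairs of level greater than $\ell_0$ \emph{targets}.

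\subsection{The stream}

Reserve $P$ \emph{slots}, where slot $j$ consists of the elements $2j-1$ and $2j$. Assign the unpaired ranks to the other elements in a fixed way. The oracle is then the same for all our streams and gives no information.

Choose a uniformly random bijection $\pi$ from pairs to slots, and independent fair bits $b_p$. The final frequencies in slot $j=\pi(p)$ are
\[
f_{2j-1}=z_p^+-b_pd_p,\qquad f_{2j}=z_p^-+b_pd_p.
\]
Let $e_p\in\mathbb Z^P$ be the unit vector of slot $\pi(p)$. Put $v_p=d_pe_p$, and let $V_\ell=\sum_pb_pv_p$, where the sum is over the pairs of level $\ell$.

The stream begins with a sequence of \emph{rounds}. A round has a fixed width $w$ and a set $I$ of slots, which has fixed size and is determined by $\pi$. It draws a fresh uniform vector $X\in\{0,\dots,w-1\}^I$, extended by zeros. For each $j\in I$ in increasing order, it inserts $X_j$ copies of $2j-1$ and $w-1-X_j$ copies of $2j$. After the rounds, the \emph{closing part} takes the elements in increasing order and moves each count directly to its final value.

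Let $X^{(\rho)}$ be the vector of round $\rho$. Let $Z$ consist of $\pi$ and the memory states at all round boundaries. The closing part is determined by $\pi$ and
\[
Y^{\mathrm{all}}=\sum_\rho X^{(\rho)}+\sum_pb_pv_p,
\]
so all the estimates are functions of $(Z,Y^{\mathrm{all}})$. Given $Z$, each $X^{(\rho)}$ is uniform among the vectors that lead from the state before its round to the state after it. Also given $Z$, these vectors and the bits $b_p$ are mutually independent, and the bits are fair.

\subsection{Measuring how well a shift is hidden}

In this subsection, $Y,V,V'$ are finitely supported random vectors in $\mathbb Z^P$ that are independent given $Z$, and $v,v'$ are vectors determined by $Z$. With $b$ a fresh fair bit and $\Ent$ the Shannon entropy, define
\[
\|v\|_Y^2=\E\Big[\E[2b-1\mid Z,Y+bv]^2\Big],\qquad
\Delta(V\mid Y)=\Ent(Y+V\mid Z)-\Ent(Y\mid Z).
\]
Both quantities average over $Z$, and in particular over $\pi$. The second is the mutual information between $V$ and $Y+V$ given $Z$, so it is nonnegative. The following facts are standard.

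\begin{lemma}\label{lem:tools}\leavevmode
\begin{enumerate}
\item[(i)] $\|v+v'\|_Y\le\|v\|_Y+\|v'\|_Y$.
\item[(ii)] $\|v\|_{Y+V}\le\|v\|_Y$ and $\Delta(V'\mid Y+V)\le\Delta(V'\mid Y)$.
\item[(iii)] $\Delta(V+V'\mid Y)=\Delta(V\mid Y)+\Delta(V'\mid Y+V)$.
\item[(iv)] If $V=\sum_s\beta_su_s$, where the $\beta_s$ are independent fair bits, independent of $(Y,Z)$, and the $u_s$ are determined by $Z$, then
\[
\tfrac12\sum_s\|u_s\|^2_{Y+V-\beta_su_s}\le\Delta(V\mid Y)\le\sum_s\|u_s\|_Y^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi$ and $\psi$ are the laws of $(Z,Y)$ and $(Z,Y+v)$, then $\|v\|_Y=\big(\frac12\sum(\phi-\psi)^2/(\phi+\psi)\big)^{1/2}$. This is the Le Cam distance, which is a metric on probability distributions \cite[Chapter 4]{LeCam}. It is unchanged when both laws are translated by the same function of $Z$, so (i) follows. Part (ii) is Jensen's inequality and the data processing inequality, and (iii) is immediate.

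Let $h_2$ be the binary entropy. For $|t|\le1$ we have $t^2/2\le1-h_2(\frac{1+t}2)\le t^2$. Hence $\frac12\|v\|_Y^2\le\Delta(bv\mid Y)\le\|v\|_Y^2$. To get (iv), expand $\Delta(V\mid Y)$ one bit at a time by (iii), and bound each term from both sides by (ii).
\end{proof}

Suppose that integers $\delta_0,\dots,\delta_k$ satisfy $4^i\le\delta_i\le3\cdot4^i-2$. Then $\delta_0=1$ and $\delta_{i+1}<12\delta_i$. Expand an integer $t\ge1$ greedily in terms of $\delta_k,\dots,\delta_0$. By (i), for every pair $q$,
\begin{equation}\label{eq:greedy}
\|te_q\|_Y\le\frac t{4^k}\|\delta_ke_q\|_Y+12\sum_{i<k:\ 4^i\le t}\|\delta_ie_q\|_Y.
\end{equation}

The memory bound enters only through the next lemma.

\begin{lemma}\label{lem:memory}
Let $X$ be the vector of a round of width $w$ on the slots $I$. Suppose that $V$ is independent of $X$ given $Z$, has entries in $\{0,\dots,t\}$, and is supported on a set of $Q$ slots of $I$ determined by $\pi$. Then $\Delta(V\mid X)\le S+2Qt/w$.
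\end{lemma}

\begin{proof}
Let $M$ and $M'$ be the states before and after the round. Given $\pi$, the vector $X$ is independent of $M$. So $\Ent(X\mid Z)=\Ent(X\mid\pi,M,M')\ge|I|\log w-S$. Counting possible values gives $\Ent(X+V\mid Z)\le|I|\log w+Q\log(1+t/w)$.
\end{proof}

\begin{lemma}\label{lem:error}
If $\|v_q\|_{Y^{\mathrm{all}}-b_qv_q}\le1/2$ for every target $q$, then $\E[\Err]\ge a/(256\Lambda KH_n)$.
\end{lemma}

\begin{proof}
The best guess of $b_q$ from $(Z,Y^{\mathrm{all}})$ errs with probability $\frac12\big(1-\E\big|\E[2b_q-1\mid Z,Y^{\mathrm{all}}]\big|\big)\ge1/4$. Rounding the estimate of element $2\pi(q)-1$ to the nearer of $z_q^-$ and $z_q^+$ gives such a guess. So this estimate has expected error at least $d_q/8\ge4^{\ell_0}/8$. Each of the $a$ target levels therefore contributes at least $Q_\ell w_\ell4^{\ell_0}/8\ge n^2/(256\Lambda K)$ to $\E\sum_if_i|\hat f_i-f_i|$. Finally, $AN\le n^2H_n$.
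\end{proof}

\section{Proof of Theorem~\ref{thm:lbins}}\label{app:ins}

\begin{proof}
Choose $\ell_0$ so that $32\Lambda S\le K<128\Lambda S$. Then \eqref{eq:K} holds. Use rounds $\ell=0,\dots,\ell_0$ in this order. Round $\ell$ has width $w_\ell/2$ and acts on the set $I_\ell$ of slots whose pairs have level at least $\ell$. An element in a slot of level $\ell$ receives at most $\sum_{i\le\ell}w_i/2\le w_\ell$ insertions during the rounds. The closing part therefore needs no deletions.

Fix $\ell\le\ell_0$. Lemma~\ref{lem:memory} gives $\Delta(V_\ell\mid X^{(\ell)})\le S+12Q_\ell4^\ell/w_\ell$. By Lemma~\ref{lem:tools}(iv), some pair $p$ of level $\ell$ satisfies, with $Y=X^{(\ell)}+V_\ell-b_pv_p$,
\[
\|d_pe_p\|_Y^2\le\frac{2S}{Q_\ell}+\frac{24\cdot4^\ell}{w_\ell}
\le\Big(\frac{64S}K+\frac{24}\Lambda\Big)2^{\ell-\ell_0}\le\frac{26}\Lambda2^{\ell-\ell_0}.
\]
Put $\delta_\ell=d_p$, and let $q$ be a target. The law of $Y$ given $Z$ depends only on $I_\ell$, the states before and after round $\ell$, and the slots of the pairs of level $\ell$ other than $p$. Exchanging $\pi(p)$ and $\pi(q)$ preserves the distribution of $\pi$ and leaves $I_0,\dots,I_\ell$ unchanged. With the same draws in rounds $0,\dots,\ell$, it changes none of these data. Hence $\|\delta_\ell e_q\|_Y=\|\delta_\ell e_p\|_Y$.

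The vector $Y^{\mathrm{all}}-b_qv_q$ is $Y$ plus terms that are independent of $Y$ given $Z$. By Lemma~\ref{lem:tools}(ii), and by \eqref{eq:greedy} with $k=\ell_0$ and $t=d_q<3\cdot4^{\ell_0}$,
\[
\|v_q\|_{Y^{\mathrm{all}}-b_qv_q}\le12\sum_{\ell\le\ell_0}\sqrt{26\cdot2^{\ell-\ell_0}/\Lambda}\le\frac12
\]
for large $\Lambda$. Lemma~\ref{lem:error} now gives $\E[\Err]=\Omega\big(\frac{\log(S/B_h)}{S\log n}\big)$. Substitute $S=CB\log n$, with $B_h=1$ or $B_h=\lceil B/2\rceil$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lbturn}}\label{app:turn}

We now use $n^2$ rounds, each of width $2n^3$ and each acting on all slots. The rounds do not depend on $\pi$. The stream has length $O(n^6)$, and all counts stay nonnegative. Write $X=\sum_\rho X^{(\rho)}$. By Lemma~\ref{lem:memory},
\begin{equation}\label{eq:2S}
\Delta(V\mid X^{(\rho)})\le S+1\le2S
\end{equation}
whenever $V$ has entries in $\{0,\dots,n^2\}$ and is independent of $X^{(\rho)}$ given $Z$.

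\subsection{Binomial noise}

The next two lemmas concern noise that is added only in the analysis. The first shows that binomial noise hides shifts, and it supplies the extra logarithm. The second bounds the entropy that this noise adds.

\begin{lemma}\label{lem:stam}
Fix a level, and let $p$ range over its pairs. Let $U_m=\sum_{s=1}^m\sum_p\beta_{s,p}e_p$, where the $\beta_{s,p}$ are fresh fair bits. For every integer $2\le\nu\le n^2$,
\[
\sum_p\|e_p\|^2_{X+U_\nu}\le\frac{8S}{\nu\ln\nu}.
\]
\end{lemma}

\begin{proof}
Let $\xi_m=(2\beta_{m,p}-1)_p$ be the vector of signs of step $m$, and let $|\cdot|$ be the Euclidean norm. Define
\[
G_\rho(m)=\E\big|\E[\xi_m\mid Z,X^{(\rho)}+U_m]\big|^2=\sum_p\|e_p\|^2_{X^{(\rho)}+U_m-\beta_{m,p}e_p}.
\]
Lemma~\ref{lem:tools}(iv) gives $G_\rho(m)\le2\Delta(U_m-U_{m-1}\mid X^{(\rho)}+U_{m-1})$. By Lemma~\ref{lem:tools}(iii) and \eqref{eq:2S}, $\sum_{m\le\nu}G_\rho(m)\le4S$. Let $\bar G(m)$ be the average of $G_\rho(m)$ over the rounds. Since $\sum_{m\le\nu}1/m\ge\ln\nu$, some $m\le\nu$ satisfies $m\bar G(m)\le4S/\ln\nu$. Fix this $m$. Put $t=\lfloor\nu/m\rfloor\ge\nu/(2m)$, and let $\mathcal R$ consist of the $t$ rounds with the smallest $G_\rho(m)$.

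Give each $\rho\in\mathcal R$ an independent copy $U_m^{(\rho)}$ of $U_m$, whose last step has signs $\xi^{(\rho)}$. Put
\[
Y^{(\rho)}=X^{(\rho)}+U_m^{(\rho)},\qquad Y'=\sum_{\rho\in\mathcal R}Y^{(\rho)},\qquad g_\rho=\E[\xi^{(\rho)}\mid Z,Y^{(\rho)}].
\]
Given $Z$, the pairs $(\xi^{(\rho)},Y^{(\rho)})$ are independent. So, given $Z$, the $g_\rho$ are independent and have mean zero, and $\E[\xi^{(\rho)}\mid Z,Y']=\E[g_\rho\mid Z,Y']$. The $tm$ noise steps enter $Y'$ symmetrically, so this conditional expectation is the same vector $g$ for all $\rho\in\mathcal R$. Thus $g=\E[\frac1t\sum_\rho g_\rho\mid Z,Y']$, and
\[
\E|g|^2\le\frac1{t^2}\sum_{\rho\in\mathcal R}G_\rho(m)\le\frac{\bar G(m)}t\le\frac{8S}{\nu\ln\nu}.
\]
For any fixed $\rho\in\mathcal R$, we have $\E|g|^2=\sum_p\|e_p\|^2_{Y'-\beta^{(\rho)}_{m,p}e_p}$. Since $tm\le\nu$, the vector $X+U_\nu$ is distributed, given $Z$, as $Y'-\beta^{(\rho)}_{m,p}e_p$ plus independent terms. Lemma~\ref{lem:tools}(ii) finishes the proof.
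\end{proof}

\begin{lemma}\label{lem:cost}
Let $\beta_1,\dots,\beta_\nu$ be fresh fair bits and put $\Sigma_m=\sum_{s\le m}(2\beta_s-1)$. For every $Y$ and every pair $p$,
\[
\Delta\Big(\sum_{s\le\nu}\beta_se_p\ \Big|\ Y\Big)\le\sum_{m\le\nu}\frac1{m^2}\sum_{t\ge1}\Pr\big[|\Sigma_m|=t\big]\,t^2\,\|te_p\|_Y^2.
\]
\end{lemma}

\begin{proof}
Let $O_m=(Z,Y+\sum_{s\le m}\beta_se_p)$. By Lemma~\ref{lem:tools}(iii) and (iv), the left side is at most $\sum_m\E\big[\E[2\beta_m-1\mid O_m]^2\big]$. By symmetry, $\E[2\beta_m-1\mid O_m]=\E[\Sigma_m\mid O_m]/m$. Conditioning also on $|\Sigma_m|$ can only increase the second moment. Given $|\Sigma_m|=t$, we have $\Sigma_m=t(2b-1)$ and $\sum_{s\le m}\beta_s=(m-t)/2+bt$ for a fair bit $b$. So the conditional second moment of $\E\big[\Sigma_m\mid O_m,|\Sigma_m|\big]$ is $t^2\|te_p\|_Y^2$.
\end{proof}

\subsection{Induction over the levels}

For an absolute constant $C_0$ to be chosen, independent of $\Lambda$, put
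\[
Y_\ell=X+\sum_{i<\ell}V_i,\qquad\theta_\ell=\frac{C_0Sw_\ell}{(\ell+1)n}.
\]
For $i\le\ell$ we have $(\ell+1)/(i+1)\le\ell-i+1\le2\cdot2^{(\ell-i)/2}$. With Lemma~\ref{lem:pairs}, this gives
\begin{equation}\label{eq:theta}
\theta_i\le2\theta_\ell2^{(i-\ell)/2},\qquad Q_\ell\theta_\ell\ge\frac{C_0S}{32(\ell+1)}.
\end{equation}

\begin{lemma}\label{lem:induction}
For each $\ell\le\ell_0$ there is an integer $\delta_\ell\in[4^\ell,3\cdot4^\ell-2]$ such that $\|\delta_\ell e_q\|^2_{Y_{\ell+1}}\le\theta_\ell$ for every pair $q$ of level greater than $\ell$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. It suffices to show that
\begin{equation}\label{eq:goal}
\Delta(V_\ell\mid Y_\ell)\le Q_\ell\theta_\ell/2.
\end{equation}
Indeed, Lemma~\ref{lem:tools}(iv) then gives a pair $p$ of level $\ell$ with $\|d_pe_p\|^2_{Y_{\ell+1}-b_pv_p}\le\theta_\ell$. Exchanging $\pi(p)$ and $\pi(q)$ changes neither the states nor $Y_{\ell+1}-b_pv_p$, so we may replace $d_pe_p$ by $d_pe_q$. Lemma~\ref{lem:tools}(ii) gives the claim with $\delta_\ell=d_p$.

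Let $s$ be a large absolute integer constant, and put $C_0=128\cdot72\cdot16^s$. If $\ell\le2s$, then Lemma~\ref{lem:tools}(ii) and \eqref{eq:2S} give $\Delta(V_\ell\mid Y_\ell)\le2S$, and \eqref{eq:goal} follows from \eqref{eq:theta}.

Suppose that $\ell>2s$. Let $\nu=16^{\ell-s}\le n^2$, and let $U=U_\nu$ be the noise of Lemma~\ref{lem:stam} for level $\ell$. Below, $p$ ranges over the pairs of that level. By Lemma~\ref{lem:tools}(iii),
\begin{equation}\label{eq:split}
\Delta(V_\ell\mid Y_\ell)\le\Delta(U+V_\ell\mid Y_\ell)=\Delta(U\mid Y_\ell)+\Delta(V_\ell\mid Y_\ell+U).
\end{equation}

\paragraph{The first term}
The induction hypothesis and Lemma~\ref{lem:tools}(ii) give $\|\delta_ie_p\|^2_{Y_\ell}\le\theta_i$ for $i<\ell$. By \eqref{eq:theta}, $\sqrt{\theta_i}\lesssim\sqrt{\theta_\ell}\,(4^i/4^\ell)^{1/8}$. Applying \eqref{eq:greedy} with $k=\ell-1$ and summing the geometric series, we get for every $t\ge1$
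\[
\|te_p\|^2_{Y_\ell}\lesssim\theta_\ell\big((t/4^\ell)^{1/4}+(t/4^\ell)^2\big).
\]
Insert this in Lemma~\ref{lem:cost}, and use $\E|\Sigma_m|^\kappa\le3m^{\kappa/2}$ for $0\le\kappa\le4$, and $m\le16^\ell$. By Lemma~\ref{lem:tools}(ii) and (iii), $\Delta(U\mid Y_\ell)$ is at most the sum of the resulting bounds over $p$. So
\[
\Delta(U\mid Y_\ell)\lesssim Q_\ell\theta_\ell\sum_{m\le\nu}\frac1m\Big(\frac m{16^\ell}\Big)^{1/8}\lesssim2^{-s/2}Q_\ell\theta_\ell.
\]
The implicit constants do not depend on $s$, $C_0$ or $\Lambda$. We choose $s$ so that this is at most $Q_\ell\theta_\ell/4$.

\paragraph{The second term}
Apply parts (iv), (i) and (ii) of Lemma~\ref{lem:tools}, and then Lemma~\ref{lem:stam}. Since $\ln\nu=(\ell-s)\ln16\ge\ell+1$,
\[
\Delta(V_\ell\mid Y_\ell+U)\le\sum_pd_p^2\|e_p\|^2_{X+U}\le9\cdot16^\ell\cdot\frac{8S}{\nu\ln\nu}\le\frac{72\cdot16^sS}{\ell+1}\le\frac{Q_\ell\theta_\ell}4.
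\]
Now \eqref{eq:split} gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbturn}]
Let $C'=\max(32\Lambda,3\Lambda C/\gamma)$, and choose $\ell_0$ so that $C'B\le K<4C'B$. Then \eqref{eq:K} holds. Since $B\le n^{1-\gamma}$, we have $\ell_0\ge(\gamma/3)\log n$ for large $n$. Therefore
\[
\theta_{\ell_0}=\frac{C_0S}{(\ell_0+1)K}\le\frac{C_0}\Lambda.
\]
Let $q$ be a target. By Lemma~\ref{lem:induction}, Lemma~\ref{lem:tools}(ii), \eqref{eq:greedy} and \eqref{eq:theta},
\[
\|v_q\|_{Y^{\mathrm{all}}-b_qv_q}\le12\sum_{\ell\le\ell_0}\sqrt{\theta_\ell}\lesssim\sqrt{C_0/\Lambda}.
\]
This is at most $1/2$ for large $\Lambda$, so Lemma~\ref{lem:error} gives $\E[\Err]=\Omega(a/(B\log n))$. Without predictions, $B_h=1$ and $a=\Omega(\log B)$. With predictions, $a\ge1$.
\end{proof}

\end{document}
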